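\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\G}{\Gamma}
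\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}

\begin{document}

\title{Differences of spectral projections for arbitrary trace class perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let two self-adjoint operators differ by a trace class operator. We prove that, at almost every energy, the absolutely continuous part of the difference of their spectral projections is determined by the scattering matrix, the singular continuous spectrum is empty, and the eigenvalues accumulate only at thresholds. No smoothness assumption is made.
\end{abstract}

\section{Introduction and results}

\textbf{1. Background and an informal description of results.}
Consider self-adjoint operators $H_0$ and $H=H_0+V$ in a separable infinite dimensional Hilbert space $\H$, with spectral measures $E_0$ and $E$. We study the operator
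$$
D(\lambda)=E((-\infty,\lambda))-E_0((-\infty,\lambda)),\qquad \lambda\in\R .
$$
Let $e^{i\theta_n(\lambda)}\neq1$ be the eigenvalues of the scattering matrix $S(\lambda)$ of the pair, counted with multiplicity, and put
\begin{equation}
a_n(\lambda)=\tfrac12\abs{e^{i\theta_n(\lambda)}-1}.
\label{a1}
\end{equation}
The following three statements describe the spectrum of $D(\lambda)$ in terms of $a_n=a_n(\lambda)$.
\begin{itemize}
\item[(A)] The a.c.\ part of $D(\lambda)$ is unitarily equivalent to multiplication by $x$ in $\bigoplus_n L^2([-a_n,a_n],dx)$.
\item[(B)] $D(\lambda)$ has no singular continuous spectrum.
\item[(C)] Away from $0$ and the points $\pm a_n$, the eigenvalues of $D(\lambda)$ have finite multiplicities and do not accumulate.
\end{itemize}
Together they imply that the essential spectrum of $D(\lambda)$ is $[-a,a]$, where $a=\frac12\norm{S(\lambda)-I}$.

The subject began with an example of Krein \cite{Krein}, analysed further in \cite{KM}. Pushnitski \cite{P1} found the formula for the essential spectrum. He also proved (A) for trace class $V$, assuming that the sandwiched spectral densities of $H_0$ and $H$ are H\"older continuous in the trace norm. Pushnitski and Yafaev \cite{PY1} proved (A)--(C) under a H\"older condition in the operator norm, and extended this to piecewise continuous functions of $H_0$ and $H$ in \cite{PY2}.

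The scattering matrix exists for every trace class $V$, with no smoothness at all. In this generality the formula for the essential spectrum holds for a.e.\ $\lambda$ \cite{P2}. Related results without smoothness concern regularised products of spectral projections \cite{GKMO,FP} and the Hankel structure of $D(\lambda)$ for rank one $V$ \cite{Ueb}. As far as we know, the spectral type of $D(\lambda)$ has not been determined in this setting, even for rank one $V$.

We prove that \emph{(A), (B) and (C) hold for a.e.\ $\lambda$ whenever $V$ is of trace class}. An exceptional null set is inherent in the problem, since $S(\lambda)$ is defined only almost everywhere. The trace class $\fS_1$ cannot be replaced by a larger Schatten class $\fS_p$, because the scattering matrix then need not exist.

\medskip
\textbf{2. Statement of results.}
Throughout, $V=G^*V_0G$, where $G:\H\to\K$ is bounded, $\K$ is a separable Hilbert space, and $V_0$ is bounded and self-adjoint. We write
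$$
R_0(z)=(H_0-z)^{-1},\quad R(z)=(H-z)^{-1},\quad T_0(z)=GR_0(z)G^*,\quad T(z)=GR(z)G^*,
$$
and assume that $GR_0(i)$ is compact. Then $GR(i)$ is compact as well. Let $\delta\subset\R$ be an open interval.

\begin{hypothesis}\label{hyp}
The operators $GE_0(\delta)$ and $GE(\delta)$ are Hilbert--Schmidt.
\end{hypothesis}

If $V\in\fS_1$, this holds with $G=\abs{V}^{1/2}$, $V_0=\sign V$ and $\delta=\R$. Under Hypothesis~\ref{hyp} the local wave operators $W_\pm$ on $\delta$ exist and are complete. The scattering matrix is the fibre of $W_+^*W_-$ in a direct integral $\int_\delta^\oplus\mathfrak h(\lambda)\,d\lambda$ diagonalising the a.c.\ part of $H_0$ on $\delta$. We allow $\mathfrak h(\lambda)=\{0\}$, in which case there are no numbers $a_n(\lambda)$.

\begin{theorem}\label{th1}
Under Hypothesis~\ref{hyp}, statements (A), (B) and (C) hold for a.e.\ $\lambda\in\delta$. In particular, if $V\in\fS_1$, they hold for a.e.\ $\lambda\in\R$.
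\end{theorem}

We derive this from a theorem which involves only operator norms. Put
$$
\cC(\lambda)=\{x+iy:\abs{x-\lambda}<2y\},\qquad q(z)=\norm{T_0'(z)}+\norm{T'(z)} .
$$
Call $\lambda\in\R$ \emph{regular} if $T_0(z)$ and $T(z)$ have norm limits as $z\to\lambda$ in $\cC(\lambda)$, and
\begin{equation}
\iint_{\cC(\lambda)}q(x+iy)^2\,dx\,dy<\infty .
\label{a2}
\end{equation}
The regular points form a Borel set $\Lambda$. For $\lambda\in\Lambda$ we let $a_n(\lambda)$ be the non-zero singular values of the compact operator
\begin{equation}
(\Im T(\lambda+i0))^{1/2}\,V_0\,(\Im T_0(\lambda+i0))^{1/2}.
\label{a3}
\end{equation}
This agrees with \eqref{a1} whenever the stationary formula for $S(\lambda)$ holds; see Section~\ref{sec2}.

\begin{theorem}\label{th2}
(i) Statements (A), (B) and (C) hold for a.e.\ $\lambda\in\Lambda$.

(ii) They hold at every $\lambda\in\Lambda$ such that $\iint_{\cC(\lambda)}q(x+iy)\,y^{-1}dx\,dy<\infty$.
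\end{theorem}

Suppose that $T_0$ and $T$ have modulus of continuity $O(\abs{\log r}^{-\epsilon})$ up to an interval of the real axis. By Cauchy's estimate, part (i) applies on this interval if $\epsilon>1/2$, and part (ii) applies if $\epsilon>1$. In particular, part (ii) contains the theorems of \cite{P1} and, for bounded $G$, the main theorem of \cite{PY1}. We do not know whether \eqref{a2} can be dropped from part (i).

\medskip
\textbf{3. Example: rank one perturbations.}
Let $\nu$ be any finite measure on $\R$ with infinite support. Let $H_0$ be multiplication by $x$ in $L^2(\nu)$, and let $V=(\cdot,1)1$. Here $T_0(z)=\int(x-z)^{-1}d\nu(x)$ and $T=T_0/(1+T_0)$. Thus for a.e.\ $\lambda$ with $\nu'(\lambda)>0$, the continuous spectrum of $D(\lambda)$ is simple, absolutely continuous and fills $[-a,a]$, where
$$
a=\frac{\pi\nu'(\lambda)}{\abs{1+T_0(\lambda+i0)}} .
$$
The density $\nu'$ may be discontinuous everywhere, and $\nu$ may have a singular part with dense support.

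\medskip
\textbf{4. Example: Schr\"odinger operator.}
The next result needs no information about the spectrum of the background operator.

\begin{theorem}\label{th3}
Let $H_0=-\Delta+U$ and $H=H_0+V$ in $L^2(\R^d)$, $d\geq1$, with real potentials $U\in L^\infty$ and $V\in L^1\cap L^\infty$. Then (A), (B) and (C) hold for a.e.\ $\lambda\in\R$.
\end{theorem}

\textbf{5. The method.}
We start from the reduction of $D(\lambda)$ to Hankel operators found in \cite{P1}. In logarithmic variables these resemble one-dimensional Schr\"odinger operators, an analogy going back to Howland \cite{Howland}. The ``potential'' at the point $u$ is the spectral density averaged over the scale $e^{-u}$ around $\lambda$. It converges as $u\to\infty$, but in general at no prescribed rate, so the short range arguments of \cite{P1,PY1,PY2} do not apply.

Instead we let $\lambda$ become complex. The potential then depends harmonically on $\lambda$, so along a Brownian path it is a martingale of finite quadratic variation. We show that the Green function is almost a martingale in the hyperbolic metric. The model for this is the theory of square summable random potentials \cite{KLS,FHS}. Absolute continuity is deduced from a second moment bound, as in \cite{Klein}. The sawtooth domains are those of the classical theory of the area integral \cite[Chapter VII]{Stein}.

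\section{Proof of Theorems~\ref{th1} and \ref{th3}}\label{sec2}

We use the following standard result of stationary scattering theory \cite[Chapter~5]{Yafaev}.

\begin{proposition}\label{stat}
Suppose that $T_0(\lambda+i0)$ and $T(\lambda+i0)$ exist in norm for a.e.\ $\lambda\in\delta$. Then the local wave operators on $\delta$ exist and are complete. For a.e.\ $\lambda\in\delta$ there is an operator $\F(\lambda):\K\to\mathfrak h(\lambda)$ such that $\pi\F(\lambda)^*\F(\lambda)=\Im T_0(\lambda+i0)$ and
$$
S(\lambda)=I-2\pi i\,\F(\lambda)\bigl(V_0-V_0T(\lambda+i0)V_0\bigr)\F(\lambda)^* .
$$
\end{proposition}

1. We show that under Hypothesis~\ref{hyp} a.e.\ $\lambda\in\delta$ is regular. The argument is the same for $T_0$ and $T$, and we give it for $T_0$. Since $q(z)\leq2\norm{G}^2(\Im z)^{-2}$, only the part $y<1$ of the cone matters in \eqref{a2}. Up to a function analytic across $\delta$, $T_0$ equals $T_1(z)=GE_0(\delta)R_0(z)G^*$. This operator is of trace class and $\Im T_1\geq0$ in the upper half-plane $\C_+$. As in the classical proof of the existence of its boundary values \cite[Section~6.1]{Yafaev}, we have
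$$
\abs{\det(I-iT_1)}^2=\det(I+2\Im T_1+T_1^*T_1)\geq1+\norm{T_1}_{\fS_2}^2 .
$$
Put $b(z)=[(z+i)\det(I-iT_1(z))]^{-1}$. Then $\Psi=(b,bT_1)$ belongs to the Hardy class $H^2$ with values in the Hilbert space $\C\oplus\fS_2$. Hence $\Psi$ has non-tangential limits a.e., and $b(\lambda+i0)\neq0$ a.e. By the theorems of Fubini and Plancherel,
$$
\int_\R d\lambda\iint_{\cC(\lambda)}\norm{\Psi'}^2dx\,dy=4\iint_{\C_+}y\norm{\Psi'}^2dx\,dy<\infty .
$$
The function $b$ has no zeros and $T_1=(bT_1)/b$. So for a.e.\ $\lambda$, $T_1$ has a limit in $\cC(\lambda)$, and $\norm{T_1'}\leq C(\lambda)\norm{\Psi'}$ on the part $y<1$ of $\cC(\lambda)$. This proves the claim.

2. Proposition~\ref{stat} and the unitarity of $S=S(\lambda)$ give
$$
\tfrac14(S-I)^*(S-I)=\tfrac12(I-\Re S)=\pi\F(\lambda) V_0\,\Im T(\lambda+i0)\,V_0\F(\lambda)^* .
$$
The non-zero eigenvalues of the right hand side are the squares of the non-zero singular values of \eqref{a3}. Thus the two definitions of $a_n(\lambda)$ agree, as in \cite{P1}, and Theorem~\ref{th1} follows from Theorem~\ref{th2}(i).

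3. For Theorem~\ref{th3}, take $G=\abs{V}^{1/2}\in L^2\cap L^\infty$; then $GR_0(i)$ is compact. By the Feynman--Kac formula, the kernels of $e^{-H_0}$ and $e^{-H}$ are bounded by a multiple of the kernel of $e^{\Delta}$. Hence $Ge^{-H_0}$ and $Ge^{-H}$ are Hilbert--Schmidt, and Hypothesis~\ref{hyp} holds for every bounded $\delta$. \qed

\section{Proof of Theorem~\ref{th2}}\label{sec3}

\textbf{1. A harmonic family of Hankel operators.}
Write $\R_+=(0,\infty)$ and $\R_-=(-\infty,0)$, and put
$$
\N=\K\oplus\K,\qquad J=\begin{pmatrix}0&V_0\\V_0&0\end{pmatrix},\qquad L^2=L^2(\R,\N).
$$
Let $\X$ be the separable Banach space of norm continuous functions $\rho$ from $[0,\infty]$ to the compact operators on $\N$, with $\rho(0)=0$ and the supremum norm. For $\rho\in\X$, let $\G[\rho]$ be the operator in $L^2$ with the kernel
\begin{equation}
\frac{\rho(e^u+e^v)}{2\pi\cosh((u-v)/2)} .
\label{b1}
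\end{equation}
We have $\norm{\G[\rho]}\leq\norm{\rho}_\X$. The unitary map $f(t)\mapsto e^{u/2}f(e^u)$ identifies $\G[\rho]$ with the Hankel operator in $L^2(\R_+,\N)$ whose kernel is $\rho(t+s)/(\pi(t+s))$.

For $w=x+iy\in\C_+$ and for $\lambda\in\Lambda$ define
\begin{align*}
\rho_w(t)&=t\int_0^\infty e^{-tr}\bigl(\Im T_0(w+r)\oplus\Im T(w-r)\bigr)dr,\\
\rho_\lambda(t)&=\pi t\,\bigl(Ge^{-t(H_0-\lambda)}E_0((\lambda,\infty))G^*\oplus Ge^{t(H-\lambda)}E((-\infty,\lambda))G^*\bigr).
\end{align*}
In both cases $\rho(t)/t$ is the Laplace transform of a positive operator measure of norm at most $\pi\norm{G}^2$. So for $w\in\C_+\cup\Lambda$ we have $\norm{\rho_w(t)}\leq\pi\norm{G}^2t$, and the Hankel kernel is positive semi-definite. To measure the variation of $\rho_w$ we use
$$
[\rho]_y=\norm{\rho(\infty)}+\sup_{ty\leq1}(ty)^{-1/2}\norm{\rho(t)}+\sup_{ty\geq1}(ty)^{1/2}\norm{\rho(t)-\rho(\infty)},
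$$
$$
\kappa(w)=[\partial_x\rho_w]_y+[\partial_y\rho_w]_y,\qquad \kappa_\lambda(y)=\sup_{\abs{x-\lambda}\leq y}\kappa(x+iy).
$$

\begin{lemma}\label{l1}
(i) The map $w\mapsto\rho_w$ is harmonic from $\C_+$ to $\X$. We have $\rho_w(\infty)=\Im T_0(w)\oplus\Im T(w)$ and
\begin{equation}
\norm{\rho_w(t)-\rho_w(\infty)}\leq C\norm{\rho_w(\infty)}/(ty).
\label{b2}
\end{equation}
(ii) If $\lambda\in\Lambda$, then $\rho_w\to\rho_\lambda$ in $\X$ as $w\to\lambda$ with $\abs{x-\lambda}\leq y$.

\noindent(iii) The function $\kappa$ is Borel and locally bounded in $\C_+$, and
\begin{equation}
\int_0^\infty\kappa_\lambda(y)^jy^{j-1}dy\leq C\iint_{\cC(\lambda)}q^j\,y^{j-2}dx\,dy,\qquad j=1,2.
\label{b3}
\end{equation}
\end{lemma}

\begin{proof}
We treat the first component of $\rho_w$. The second is handled in the same way, with the direction $1+i$ replaced by $-1+i$. Rotating the contour, we see that the first component is the imaginary part of
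\begin{equation}
\begin{split}
&(1+i)t\int_0^\infty e^{-(1+i)tr}\,T_0(w+(1+i)r)\,dr\\
&\qquad=T_0(w)+(1+i)\int_0^\infty e^{-(1+i)tr}\,T_0'(w+(1+i)r)\,dr .
\end{split}
\label{b4}
\end{equation}

(i) Since $\norm{T_0(z)}\leq\norm{G}^2/\Im z$, the expression \eqref{b4} is continuous in $t\in[0,\infty]$, equals $0$ at $t=0$ and $T_0(w)$ at $t=\infty$, and is analytic in $w$ in the supremum norm. For $z=w+(1+i)r$ and real $s$ we have $\abs{s-w}\leq3\abs{s-z}$. Hence
$$
\norm{T_0'(z)}\leq\norm{GR_0(z)}^2\leq9\norm{GR_0(w)}^2=9\norm{\Im T_0(w)}/y,
$$
which gives \eqref{b2}.

(ii) The function $T_0$ is uniformly continuous on the sector $\abs{x-\lambda}\leq y$, and this sector contains the rays in \eqref{b4}. Thus $\rho_w$ has a limit in $\X$. Boundedness of $T_0(\lambda+iy)$ forces $GE_0(\{\lambda\})=0$. Taking $w=\lambda+iy$ and using the spectral theorem, we identify the limit with $\rho_\lambda$.

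(iii) Let $p(r)$ be the maximum of $rq(z)+r^2(\norm{T_0''(z)}+\norm{T''(z)})$ over $\Im z=r$, $\abs{\Re z-\lambda}\leq r$. The disc of radius $r/4$ about any such $z$ lies in $\cC(\lambda)$. By Cauchy's formula, $p(r)$ is at most $Cr^{-1}$ times the integral of $q$ over $\cC(\lambda)\cap\{\abs{y-r}<r/4\}$. It follows that $\int_0^\infty p(r)^j\,dr/r$ is bounded by the right hand side of \eqref{b3}.

Let $\abs{x-\lambda}\leq y$, and let $\partial$ be $\partial_x$ or $\partial_y$. Then $\norm{\partial\rho_w(\infty)}\leq p(y)/y$. Differentiating the two sides of \eqref{b4}, we get
\begin{gather*}
\norm{\partial\rho_w(t)}\leq Ct\int_y^\infty e^{-t(r-y)}p(r)\frac{dr}{r},\\
\norm{\partial\rho_w(t)-\partial\rho_w(\infty)}\leq C\int_y^\infty e^{-t(r-y)}p(r)\frac{dr}{r^2}.
\end{gather*}
Since $t^{1/2}e^{-t(r-y)}\leq(r-y)^{-1/2}$, this yields
$$
y\kappa_\lambda(y)\leq Cp(y)+C\int_y^\infty\Bigl(\frac{y}{r-y}\Bigr)^{1/2}p(r)\frac{dr}{r}.
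$$
The last term is a multiplicative convolution with a kernel in $L^1(dr/r)$, so Young's inequality gives \eqref{b3}. The trivial bound $p(r)\leq C/r$ gives $\kappa(w)\leq C/y^2$. Finally, $\kappa$ is lower semicontinuous.
\end{proof}

For $w\in\C_+\cup\Lambda$ set
$$
\G_w=\G[\rho_w]\geq0,\qquad M_w=\G_w^{1/2}J\G_w^{1/2}.
$$
The operator $M_w$ is self-adjoint, so $J\G_w-\zeta$ is invertible for non-real $\zeta$, and
\begin{equation}
(M_w-\zeta)^{-1}\G_w^{1/2}=\G_w^{1/2}(J\G_w-\zeta)^{-1}.
\label{b5}
\end{equation}
Similarly, for compact $\sigma\geq0$ in $\N$, the non-zero eigenvalues of $J\sigma$ are those of $\sigma^{1/2}J\sigma^{1/2}$; they are real and semisimple. In particular, \emph{the positive eigenvalues of $J\rho_\lambda(\infty)$ are the numbers $a_n(\lambda)$}.

The next lemma is a reformulation of the factorisation in \cite{P1}.

\begin{lemma}\label{l2}
For $\lambda\in\Lambda$, the spectral parts of $D(\lambda)$ and of $M_\lambda$ on $\R_+$ are unitarily equivalent.
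\end{lemma}

\begin{proof}
We may take $\lambda=0$. As $G$ vanishes on $\Ker H_0$ and on $\Ker H$, these kernels coincide. Put $P=E_0(\R_-)$, $Q=E(\R_-)$ and $\Pi=QE_0(\R_+)$. Then $\Pi^*\Pi=(I-P)Q(I-P)$. By the canonical form of a pair of projections \cite{Halmos}, the parts of $Q-P$ and of $\abs{\Pi}$ on $\R_+$ are unitarily equivalent.

For compactly supported $f\in L^2(\R_+,\K)$ let
$$
Z_0f=\int_0^\infty e^{-tH_0}E_0(\R_+)G^*f(t)\,dt,\qquad Zf=\int_0^\infty e^{tH}E(\R_-)G^*f(t)\,dt .
$$
The operator $\mathbf Z=Z_0\oplus Z$ satisfies $\mathbf Z^*\mathbf Z=\G_\lambda$ in the Hankel representation, so it is bounded. Let $\psi_0$ have compact $H_0$-spectral support in $\R_+$, and let $\psi$ have compact $H$-spectral support in $\R_-$. Then
$$
(V_0Z_0^*\psi_0,Z^*\psi)=\int_0^\infty\frac{d}{dt}(e^{-tH_0}\psi_0,e^{tH}\psi)\,dt=-(\psi_0,\psi).
$$
Hence $ZV_0Z_0^*=-\Pi$, that is,
$\mathbf ZJ\mathbf Z^*=-\left(\begin{smallmatrix}0&\Pi^*\\ \Pi&0\end{smallmatrix}\right)$.
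The part of this operator on $\R_+$ is unitarily equivalent to that of $\abs{\Pi}$. By the polar decomposition of $\mathbf Z$, it is also unitarily equivalent to that of $M_\lambda$.
\end{proof}

\textbf{2. The main lemma.}
Given a finite dimensional subspace $\cL\subset L^2$ and $\zeta=\mu+i\eta$ with $\eta>0$, define the operator $Y_w(\zeta)\geq0$ in $\cL$ by
\begin{equation}
(Y_w(\zeta)f,f)=\Im\bigl((M_w-\zeta)^{-1}\G_w^{1/2}f,\G_w^{1/2}f\bigr)=\Im\bigl(\G_w(J\G_w-\zeta)^{-1}f,f\bigr).
\label{b6}
\end{equation}
It depends smoothly on $\rho_w\in\X$ and on $\zeta$. The following lemma is proved in Section~\ref{sec4}.

\begin{lemma}\label{key}
Let $\lambda_*\in\Lambda$.

(i) The positive eigenvalues of $M_{\lambda_*}$ other than the $a_n(\lambda_*)$ have finite multiplicities.

(ii) There is a set $\cE(\lambda_*)\subset\R_+$, which contains the points $a_n(\lambda_*)$ and has no accumulation points in $\R_+$ apart from them, with the following property. For each $\mu_*\in\R_+\setminus\cE(\lambda_*)$ there are an open ball $B\subset\X$ centred at $\rho_{\lambda_*}$, a bounded open interval $\I\subset\R_+$ containing $\mu_*$, a finite dimensional subspace $\cL\subset L^2$, and constants $C,\eta_0>0$, such that on the set $\cO=\{w\in\C_+\cup\Lambda:\rho_w\in B\}$ we have:
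\begin{itemize}
\item[(a)] If $\lambda\in\cO\cap\Lambda$, then $\#\{n:a_n(\lambda)>\mu\}=\dim\cL$ for all $\mu\in\I$. The reducing subspace of $M_\lambda$ generated by $\G_\lambda^{1/2}\cL$ contains the spectral subspace of $M_\lambda$ for $\I$.
\item[(b)] If $w\in\cO\cap\C_+$, $\mu\in\I$ and $0<\eta<\eta_0$, then $Y=Y_w(\mu+i\eta)$ satisfies $c(w)^{-1}\leq Y\leq c(w)$, with $c(w)>0$ independent of $\mu$ and $\eta$. Moreover,
\begin{equation}
\pm\partial_xY,\ \pm\partial_yY\leq C\kappa(w)Y,\qquad \pm\Delta_wY\leq C\kappa(w)^2Y .
\label{b7}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th2}]
1. Fix $B$, $\I$, $\cL$ as in Lemma~\ref{key}(ii), and let $k=\dim\cL$. In steps 1--4 we prove the statement
\begin{equation}
\text{on $\I$, the spectrum of $M_\lambda$ is purely a.c.\ of multiplicity $k$}
\label{b8}
\end{equation}
for a.e.\ $\lambda\in\cO\cap\Lambda$, and for every $\lambda\in\cO\cap\Lambda$ satisfying the condition of Theorem~\ref{th2}(ii). If $k=0$, then (a) shows that there is no spectrum in $\I$. So let $k\geq1$. For $n>1/\eta_0$ and $w\in\cO$ put
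$$
\Phi_n(w)=\int_\I\Tr\bigl(Y_w(\mu+i/n)^2+Y_w(\mu+i/n)^{-1}\bigr)d\mu ,
$$
where the integrand is $+\infty$ if the matrix is singular. By Fatou's lemma, $\Phi_n$ is a lower semicontinuous function of $\rho_w$. By (b), $\Phi_n$ is smooth on $\cO\cap\C_+$, and $\sup_n\Phi_n(w)<\infty$ at each point of this set. The bounds \eqref{b7} hold for $Y^{-1}$ too, with another constant, because $\partial Y^{-1}=-Y^{-1}(\partial Y)Y^{-1}$ and
$$
\partial^2Y^{-1}=-Y^{-1}(\partial^2Y)Y^{-1}+2Y^{-1}(\partial Y)Y^{-1}(\partial Y)Y^{-1}.
$$
Therefore, with $C$ independent of $n$,
\begin{equation}
\abs{\nabla\Phi_n}\leq C\kappa\,\Phi_n,\qquad \Delta\Phi_n\leq C\kappa^2\Phi_n\qquad\text{in }\cO\cap\C_+ .
\label{b9}
\end{equation}

To obtain \eqref{b8} it suffices to show that
\begin{equation}
\liminf_{n\to\infty}\Phi_n(\lambda)<\infty .
\label{b10}
\end{equation}
Indeed, $\pi^{-1}Y_\lambda$ is the Poisson integral of the $k\times k$ matrix spectral measure of $M_\lambda$ associated with $\G_\lambda^{1/2}\cL$. The bound on $Y^2$ and weak compactness in $L^2(\I)$ show that this measure is a.c.\ on $\I$. The bound on $Y^{-1}$ and Fatou's lemma show that its density has rank $k$ a.e.\ on $\I$. Now \eqref{b8} follows from (a).

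2. Let $\lambda\in\cO\cap\Lambda$ satisfy the condition of Theorem~\ref{th2}(ii). By Lemma~\ref{l1}(ii), $\lambda+iy\in\cO$ for $0<y\leq y_0$ if $y_0$ is small. The first bound in \eqref{b9} and lower semicontinuity give
$$
\Phi_n(\lambda)\leq\Phi_n(\lambda+iy_0)\exp\Bigl(C\int_0^{y_0}\kappa(\lambda+iy)\,dy\Bigr).
$$
The integral is finite by \eqref{b3} with $j=1$. This proves \eqref{b10}.

3. Suppose now that \eqref{b10} fails on a subset of $\cO\cap\Lambda$ of positive measure. By Egorov's theorem, this subset contains a compact set $\Lambda_1$ of positive measure on which the integrals \eqref{a2} are bounded and the convergence in Lemma~\ref{l1}(ii) is uniform. Then $\lambda\mapsto\rho_\lambda$ is continuous on $\Lambda_1$, and its range is a compact subset of $B$. By the Lebesgue density theorem, there are an arbitrarily small $y_0>0$ and a compact set $\Lambda_0\subset\Lambda_1$ with $0<\abs{\Lambda_0}<y_0$ such that
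$$
\abs{\Lambda_1\cap(\lambda-y/2,\lambda+y/2)}\geq y/2\qquad(\lambda\in\Lambda_0,\ 0<y\leq y_0).
$$
Consider the bounded open set
$$
\Omega=\{x+iy:2\dist(x,\Lambda_0)<y<y_0\}.
$$
We have $\overline\Omega\cap\R=\Lambda_0$, and $w\mapsto\rho_w$ is continuous on $\overline\Omega$. Taking $y_0$ small, we also have $\overline\Omega\subset\cO$. For $x+iy\in\Omega$, the set $\Lambda_1\cap[x-y,x+y]$ has measure at least $y/2$. Hence, by Fubini's theorem and \eqref{b3} with $j=2$,
\begin{equation}
\iint_\Omega y\,\kappa^2\,dx\,dy\leq4\int_{\Lambda_1}d\lambda\int_0^{y_0}y\,\kappa_\lambda(y)^2dy<\infty .
\label{b11}
\end{equation}

Let $\omega$ be the Poisson integral of the indicator of $\R\setminus\Lambda_0$. We claim that $\omega\geq1/4$ on $\partial\Omega\setminus\Lambda_0$. At a point with $y=2\dist(x,\Lambda_0)$, the interval $(x-y/2,x+y/2)$ misses $\Lambda_0$, so $\omega\geq\frac2\pi\arctan\frac12>\frac14$. At a point with $y=y_0$ we have $1-\omega\leq\abs{\Lambda_0}/(\pi y_0)<1/\pi$. On the other hand, $\omega(\lambda+iy)\to0$ as $y\to0$ for a.e.\ $\lambda\in\Lambda_0$. So we can fix $w_0\in\Omega$ with $\omega(w_0)<1/4$.

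4. Let $w_s$ be planar Brownian motion started at $w_0$, and let $\tau$ be its exit time from $\Omega$. Optional stopping gives
\begin{equation}
\mathbb P(w_\tau\in\Lambda_0)\geq1-4\omega(w_0)>0 .
\label{b12}
\end{equation}
Put $A_s=\int_0^s\kappa(w_r)^2dr$. The Green function of $\Omega$ is dominated by that of $\C_+$, so
$$
\mathbb E\,A_\tau\leq\frac1\pi\iint_\Omega\log\Bigl\lvert\frac{w-\overline{w_0}}{w-w_0}\Bigr\rvert\,\kappa(w)^2dx\,dy .
$$
This is finite by \eqref{b11}, because the logarithm is $O(y)$ away from $w_0$ and $\kappa$ is bounded near $w_0$. Thus $A_\tau<\infty$ almost surely.

By It\^o's formula and \eqref{b9}, $\Phi_n(w_s)e^{-CA_s}$ is a non-negative local supermartingale for $s<\tau$. Stop it on leaving a compact subset of $\Omega$, and let these subsets exhaust $\Omega$. Fatou's lemma and lower semicontinuity give $\mathbb E[\Phi_n(w_\tau)e^{-CA_\tau}]\leq\Phi_n(w_0)$. Using Fatou's lemma once more,
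$$
\mathbb E\Bigl[e^{-CA_\tau}\liminf_{n\to\infty}\Phi_n(w_\tau)\Bigr]\leq\sup_n\Phi_n(w_0)<\infty .
$$
But the $\liminf$ is infinite on the event in \eqref{b12}. This contradiction proves \eqref{b10}, and hence \eqref{b8}, for a.e.\ $\lambda\in\cO\cap\Lambda$.

5. The open sets $B\times\I$ from Lemma~\ref{key} cover the subset
$$
\{(\rho_\lambda,\mu):\lambda\in\Lambda,\ \mu\in\R_+\setminus\cE(\lambda)\}
$$
of the separable space $\X\times\R$. Choose a countable subcover, and discard the union of the corresponding null sets. For any remaining $\lambda\in\Lambda$, and also for any $\lambda$ as in Theorem~\ref{th2}(ii), we obtain the following. Every $\mu\in\R_+\setminus\cE(\lambda)$ has a neighbourhood in which $M_\lambda$ is purely a.c.\ of multiplicity $\#\{n:a_n(\lambda)>\mu\}$.

The set $\cE(\lambda)$ is countable, so it carries no continuous spectral measure, and it contains all positive eigenvalues of $M_\lambda$. Together with Lemmas~\ref{key}(i) and \ref{l2}, this proves (A)--(C) for the part of $D(\lambda)$ on $\R_+$. Interchanging $H_0$ and $H$ changes the sign of $D(\lambda)$ and leaves $\Lambda$, $q$ and $a_n(\lambda)$ unchanged. This gives the part on $\R_-$.
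\end{proof}

\section{Hankel operators; proof of Lemma~\ref{key}}\label{sec4}

\textbf{1. Weighted spaces.}
Let $0<\beta\leq1/8$. We denote by $L_{\pm\beta}$ and $L_\pm$ the spaces of $\N$-valued functions on $\R$ with the norms
$$
\norm{f}_{\pm\beta}=\norm{e^{\pm\beta u}f}_{L^2},\qquad \norm{f}_\pm=\norm{e^{\pm\beta\abs u}f}_{L^2}.
$$
Each of $L^2$, $L_\beta$, $L_{-\beta}$ contains $L_+$ and is contained in $L_-$. By the Schur test, $\G[\rho]$ is bounded in all five spaces, with norm at most $C\norm{\rho}_\X$.

If $\norm{\rho(t)}=O(t^{1/2})$ as $t\to0$, then the kernel \eqref{b1} is $O(e^{-\abs{u-v}/2+\beta\max(u,v)})$. In this case $\G[\rho]$ is bounded from $L_\beta$ to $L^2$ and from $L^2$ to $L_{-\beta}$. In particular, for such $\rho$ and $\zeta\neq0$,
\begin{equation}
\phi\in L_\beta,\quad (J\G[\rho]-\zeta)\phi\in L^2\quad\Longrightarrow\quad\phi\in L^2 .
\label{c1}
\end{equation}

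We also use \eqref{b1} with a constant operator $\sigma$ in place of $\rho$. Then $\G[\sigma]$ is a convolution, and
\begin{equation}
\G[\sigma]\,e^{i\xi u}\alpha=\frac{e^{i\xi u}}{\cosh\pi\xi}\,\sigma\alpha,\qquad \abs{\Im\xi}<\tfrac12,\quad\alpha\in\N .
\label{c2}
\end{equation}
Let $\chi$ denote multiplication by the indicator of $\R_+$.

\begin{lemma}\label{l3}
Let $\rho\in\X$ and $\sigma=\rho(\infty)$.

(i) If $\norm{\rho}_\X\leq C_0$ and $\norm{\rho(t)-\sigma}\leq C_0t^{-1/2}$ for $t\geq1$, then $\G[\rho]\chi-\chi\G[\sigma]$ maps $L_-$ to $L_+$ with norm at most $CC_0$.

(ii) If $[\rho]_1\leq1$, then $\G[\rho]$ maps $L_\beta$ to $L_+$ and $L_-$ to $L_{-\beta}$, with norms at most $C$.
\end{lemma}

\begin{proof}
A kernel of size $O(e^{-(\abs u+\abs v)/4})$ defines a bounded operator from $L_-$ to $L_+$. The kernel in (i) has this size: it vanishes for $u,v<0$, is $O(e^{-(\abs u+\abs v)/2})$ for $uv<0$, and is $O(e^{-\max(u,v)/2})$ for $u,v>0$. In (ii), the kernel of $\G[\rho]-\chi\G[\sigma]\chi$ obeys the last two bounds and is $O(e^{\min(u,v)/2})$ for $u,v<0$. The operator $\chi\G[\sigma]\chi$ clearly has both required mapping properties.
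\end{proof}

\begin{lemma}\label{l4}
Let $\rho\in\X$, $\sigma=\rho(\infty)\geq0$ and $\mu>0$. Suppose that $J\sigma$ has no eigenvalues in $[\mu\cos\pi\beta,\mu]$ and has $k$ eigenvalues greater than $\mu$. Then $J\G[\rho]-\mu$ is Fredholm in $L_{\pm\beta}$, with index $\mp k$.
\end{lemma}

\begin{proof}
The kernel of $\G[\rho]-\chi\G[\sigma]\chi$ is piecewise continuous with compact values. Outside the square $\abs u,\abs v\leq r$ it is bounded by $o(1)e^{-\abs{u-v}/4}$ as $r\to\infty$. So this operator is compact in $L_{\pm\beta}$.

It remains to consider $\chi J\G[\sigma]\chi$. After conjugation by the weight it becomes $0\oplus(\mathcal W\otimes J\sigma)$, where $\mathcal W$ is the scalar Wiener--Hopf operator in $L^2(\R_+)$ with the symbol $1/\cosh\pi(\xi\pm i\beta)$, $\xi\in\R$. The symbol traces a loop which meets the real axis only at $0$ and $1/\cos\pi\beta$, and winds $\mp1$ times around the points between them. Our Fourier convention is $\int e^{-i\xi u}f(u)\,du$. With this convention, Krein's theorem \cite{Krein2} says that for $s$ off the loop, $\mathcal W-s$ is Fredholm with index equal to the winding number around $s$, and is invertible if that number is zero. Thus the real part of the spectrum of $\mathcal W$ is $[0,1/\cos\pi\beta]$, and the index is $\mp1$ inside this interval.

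Split $\N$ by the Riesz projection of $J\sigma$ for the eigenvalues greater than $\mu$. Each of these $k$ eigenvalues contributes $\mp1$ to the index. On the complement, the spectrum of $J\sigma$ lies in $(-\infty,\mu\cos\pi\beta)$. The spectrum of a tensor product is the product of the spectra \cite{BP}, so there $\mathcal W\otimes J\sigma-\mu$ is invertible.
\end{proof}

\textbf{2. Proof of Lemma~\ref{key}(i) and (ii)(a).}
Write $\sigma_*=\rho_{\lambda_*}(\infty)$ and $K_*=J\G_{\lambda_*}$. If $\mu>0$ is not one of the $a_n(\lambda_*)$, then for small $\beta$ the operator $J\sigma_*$ has no eigenvalues in $[\mu\cos\pi\beta,\mu]$. Call such $\beta\in(0,1/8]$ admissible for $\mu$. An admissible $\beta$ remains admissible for nearby $\mu$.

1. If $M_{\lambda_*}g=\mu g$, then $\psi=J\G_{\lambda_*}^{1/2}g$ satisfies $\G_{\lambda_*}^{1/2}\psi=\mu g$ and $K_*\psi=\mu\psi$. The first identity shows that $g\mapsto\psi$ is injective, and the second that $\psi\in L_{-\beta}$. So (i) follows from Lemma~\ref{l4}.

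2. Let $\cE(\lambda_*)$ consist of the $a_n(\lambda_*)$ and of those other $\mu>0$ for which $K_*-\mu$ has a non-trivial kernel in $L_\beta$ for every admissible $\beta$. Fix $\mu>0$ different from the $a_n(\lambda_*)$, and an admissible $\beta$. As $K_*-\mu$ is Fredholm in $L_\beta$, the dimension of $\Ker(K_*-\zeta)$ is constant for $\zeta$ in a punctured neighbourhood of $\mu$ \cite[Theorem~IV.5.31]{Kato}. By \eqref{c1}, it is zero for non-real $\zeta$. Thus $\mu$ is not an accumulation point of $\cE(\lambda_*)$.

3. Fix $\mu_*\in\R_+\setminus\cE(\lambda_*)$ and an admissible $\beta$ for which $K_*-\mu_*$ is injective in $L_\beta$. Its range is closed and has codimension $k=\#\{n:a_n(\lambda_*)>\mu_*\}$. Choose a complement $\cL$ consisting of compactly supported functions. There are a ball $B$ about $\rho_{\lambda_*}$ and a disc $\cU\subset\{\Re\zeta>\mu_*/2\}$ about $\mu_*$ such that, for $\rho\in B$ and $\zeta\in\cU$, the map
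\begin{equation}
L_\beta\oplus\cL\ni(\phi,f)\mapsto(J\G[\rho]-\zeta)\phi+f\in L_\beta
\label{c3}
\end{equation}
is an isomorphism, with
\begin{equation}
\norm{\phi}_\beta+\norm{f}_\beta\leq C\norm{(J\G[\rho]-\zeta)\phi+f}_\beta .
\label{c4}
\end{equation}
We shall shrink $B$ and $\cU$ finitely many times. After that, $\I$ and $\eta_0$ are chosen so that the closure of $\I+i(-\eta_0,\eta_0)$ lies in $\cU$. The first claim in (a) follows from the continuity of the eigenvalues of $J\rho(\infty)$.

4. Let $\lambda\in\cO\cap\Lambda$ and let $f_1\in L^2$ have compact support. By \eqref{c3}, $f_1=(J\G_\lambda-\zeta)\phi(\zeta)+f(\zeta)$, where $\phi(\zeta)\in L_\beta$ and $f(\zeta)\in\cL$ are analytic in $\cU$. The identity $\zeta\phi=J\G_\lambda\phi+f-f_1$ shows that $\phi$ is also analytic with values in $L^2$. For non-real $\zeta$, \eqref{b5} gives
$$
(M_\lambda-\zeta)^{-1}\G_\lambda^{1/2}f_1=\G_\lambda^{1/2}\phi(\zeta)+(M_\lambda-\zeta)^{-1}\G_\lambda^{1/2}f(\zeta).
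$$
Let $g$ be orthogonal to the reducing subspace generated by $\G_\lambda^{1/2}\cL$. Then the function $((M_\lambda-\zeta)^{-1}\G_\lambda^{1/2}f_1,g)$ extends analytically across $\I$. By Stone's formula, the projection of $g$ onto the spectral subspace for $\I$ is orthogonal to $\G_\lambda^{1/2}f_1$. As $f_1$ is arbitrary, this projection lies in $\Ker\G_\lambda^{1/2}\subset\Ker M_\lambda$, and so it is zero. This proves (a).

\medskip
\textbf{3. Outgoing solutions.}
If $k=0$ there is nothing to prove in (b), so let $k\geq1$. Let $\gamma$ be a union of small circles around the eigenvalues of $J\sigma_*$ greater than $\mu_*$. For $\zeta=\mu+i\eta\in\cU$, $\eta\neq0$, and for $s$ on or inside $\gamma$, put
$$
\xi(s)=-\frac{\sign\eta}{\pi}\arccosh\frac{s}{\zeta},
$$
using the branch of $\arccosh$ which is positive on $(1,\infty)$. If the circles and $\cU$ are small enough, then
\begin{equation}
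\abs{\Im\xi(s)}\leq\beta/2,\qquad\text{and}\qquad 0<\Im\xi(s)\leq C\abs\eta\ \text{ for real $s$}.
\label{c5}
\end{equation}
For any compact operator $\sigma$ close to $\sigma_*$, not necessarily self-adjoint, define
$$
h_\sigma(u)=\frac1{2\pi i}\oint_\gamma e^{iu\xi(s)}(s-J\sigma)^{-1}ds,\qquad\Theta_\sigma=\chi h_\sigma .
$$
Here $P_\sigma=h_\sigma(0)$ is a projection of rank $k$. We regard $h_\sigma$ as an operator from $\N$ to $L_-$, and $\Theta_\sigma$ as an operator from $\N$ to $L_{-\beta}$. Both are analytic in $\sigma$ and uniformly bounded. By \eqref{c2} and the identity $\zeta\cosh\pi\xi(s)=s$, we have $(J\G[\sigma]-\zeta)h_\sigma=0$. Consequently, if $\sigma=\rho(\infty)$,
\begin{equation}
(J\G[\rho]-\zeta)\Theta_\sigma=J\bigl(\G[\rho]\chi-\chi\G[\sigma]\bigr)h_\sigma .
\label{c6}
\end{equation}
We shrink $B$ so that this construction applies to all $\sigma$ within a fixed distance of $\{\rho(\infty):\rho\in B\}$.

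Now fix $w=x+iy\in\cO\cap\C_+$, and make the translation $f(u)\mapsto f(u-\log y)$ in $L^2$. It replaces $\rho_w$ by $\rho(t)=\rho_w(t/y)$, the norm $[\,\cdot\,]_y$ by $[\,\cdot\,]_1$, and $\cL$ by a translate, which we still call $\cL$. The form \eqref{b6} is unchanged. The translation multiplies $\norm{\cdot}_\beta$ by a constant, so \eqref{c3} remains an isomorphism and \eqref{c4} holds \emph{with the same $C$}. By \eqref{b2}, $\rho$ satisfies the assumptions of Lemma~\ref{l3}(i) with $C_0$ independent of $w$.

From now on we write
$$
\sigma=\rho(\infty),\qquad\G=\G[\rho],\qquad K=J\G,\qquad\Theta=\Theta_\sigma,
$$
and all constants are independent of $w$ and $\zeta$. By \eqref{c6} and Lemma~\ref{l3}(i),
\begin{equation}
\norm{(K-\zeta)\Theta\alpha}_+\leq C\norm{\alpha},\qquad\alpha\in\N.
\label{c7}
\end{equation}
We equip $\Ran P_\sigma\oplus L_\beta$ with the norm $\norm\alpha+\norm\phi_\beta$.

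\begin{lemma}\label{l5}
Let $\mu\in\I$ and $0<\abs\eta<\eta_0$, with $\eta_0$ small enough. The map
$$
\cP:\Ran P_\sigma\oplus L_\beta\to L_\beta,\qquad\cP(\alpha,\phi)=(K-\zeta)(\Theta\alpha+\phi),
$$
is an isomorphism. For $f\in L_+$ put $(\alpha,\phi)=\cP^{-1}f$ and $m_\zeta(f)=\norm\alpha+\norm\phi_\beta$. Then $\psi=\Theta\alpha+\phi$ equals $(K-\zeta)^{-1}f\in L^2$, and
\begin{gather}
\norm{\psi}_-\leq Cm_\zeta(f),\qquad m_\zeta(f)\leq C\norm{f}_+,
\label{c8}\\
\norm{f}_\beta^2+m_\zeta(f)^2\leq C\abs\eta(\G\psi,\psi)\qquad\text{if }f\in\cL .
\label{c9}
\end{gather}
\end{lemma}

\begin{proof}
1. Let $s_j$ be the distinct eigenvalues of $J\sigma$ inside $\gamma$, and let $\xi_j=\xi(s_j)$. Decompose $\alpha\in\Ran P_\sigma$ as $\sum_j\alpha_j$, with $J\sigma\alpha_j=s_j\alpha_j$. Then $h_\sigma(u)\alpha=\sum_je^{i\xi_ju}\alpha_j$. By \eqref{c5}, $\Theta\alpha\in L^2$, and $\Theta\alpha\in L_\beta$ only if $\alpha=0$.

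If $\cP(\alpha,\phi)=f\in L_+$, then $\phi\in L^2$ by \eqref{c7} and \eqref{c1}. Hence $\Theta\alpha+\phi=(K-\zeta)^{-1}f$. Taking $f=0$, we see that $\cP$ is injective. By \eqref{c3}, $K-\zeta$ has index $-k$ in $L_\beta$, so $\cP$ has index zero and is an isomorphism.

2. We bound $\alpha$ by the quantity $\abs\eta(\G\psi,\psi)$. Write $m=m_\zeta(f)$. By Lemma~\ref{l3}(i), $\G\Theta\alpha$ differs from $\chi\G[\sigma]h_\sigma\alpha$ by a function of norm at most $C\norm\alpha$ in $L_+$. In particular, $\norm{\G\Theta\alpha}_{-\beta}\leq C\norm\alpha$. Since $(\G\phi,\phi)\geq0$,
$$
(\G\psi,\psi)\geq(\G\Theta\alpha,\Theta\alpha)-2\abs{(\G\Theta\alpha,\phi)}\geq\Re(\chi\G[\sigma]h_\sigma\alpha,h_\sigma\alpha)-Cm^2 .
$$
The operator $\sigma J\sigma$ is self-adjoint, so $(\sigma\alpha_j,\alpha_l)=0$ for $j\neq l$. By \eqref{c2} and \eqref{c5},
$$
\Re(\chi\G[\sigma]h_\sigma\alpha,h_\sigma\alpha)=\sum_j\frac{\mu}{s_j}\,\frac{(\sigma\alpha_j,\alpha_j)}{2\Im\xi_j}\geq\frac{(\sigma\alpha,\alpha)}{C\abs\eta}.
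$$
The inverse of $J\sigma$ on $\Ran P_\sigma$ is given by a contour integral over $\gamma$ and is uniformly bounded. Thus $\norm\alpha^2\leq C\norm{J\sigma\alpha}^2\leq C(\sigma\alpha,\alpha)$. Altogether,
\begin{equation}
\norm\alpha^2\leq C\abs\eta(\G\psi,\psi)+C\abs\eta m^2 .
\label{c10}
\end{equation}

3. We have $(K-\zeta)\phi-f=-(K-\zeta)\Theta\alpha$. If $f\in\cL$, then \eqref{c4} and \eqref{c7} give $\norm{f}_\beta+m\leq C\norm\alpha$. With \eqref{c10}, this proves \eqref{c9} for small $\eta_0$.

For general $f\in L_+$, the same two bounds give $m\leq C\norm\alpha+C\norm{f}_\beta$. So for small $\eta_0$,
$$
m^2\leq C\abs\eta(\G\psi,\psi)+C\norm{f}_+^2 .
$$
The first inequality in \eqref{c8} is clear, and it implies
\begin{equation}
\abs\eta(\G\psi,\psi)=\abs{\Im(\G\psi,f)}\leq Cm\norm{f}_+ .
\label{c11}
\end{equation}
The last two estimates give $m\leq C\norm{f}_+$.
\end{proof}

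\textbf{4. Proof of Lemma~\ref{key}(ii)(b).}
Let $f\in\cL$, $\mu\in\I$ and $0<\eta<\eta_0$, and write $Y=Y_w(\zeta)$. Put $\psi=(K-\zeta)^{-1}f$ and $\psi'=(K-\overline\zeta)^{-1}f$. By \eqref{b5} and \eqref{b6},
$$
(Yf,f)=\eta(\G\psi,\psi)=\eta(\G\psi',\psi').
$$
Applying Lemma~\ref{l5} at $\zeta$ and at $\overline\zeta$, and using \eqref{c11}, we get
\begin{equation}
\norm{f}_\beta^2+m_\zeta(f)^2+m_{\overline\zeta}(f)^2\leq C(Yf,f),\qquad(Yf,f)\leq C\norm{f}_+^2 .
\label{c12}
\end{equation}
As $\cL$ is finite dimensional, this gives $c(w)^{-1}\leq Y\leq c(w)$. It remains to prove \eqref{b7}. We do this by Cauchy's estimate in a complex coupling constant.

1. Let $\wt\rho\in\X$ with $[\wt\rho\,]_1\leq1$. For $\tau\in\C$ put
$$
\G_\tau=\G[\rho+\tau\wt\rho\,],\qquad\Theta_\tau=\Theta_{\sigma+\tau\wt\rho(\infty)},\qquad
\cP_\tau(\alpha,\phi)=(J\G_\tau-\zeta)(\Theta_\tau\alpha+\phi).
$$
The domain of $\cP_\tau$ is the fixed space $\Ran P_\sigma\oplus L_\beta$. By \eqref{c6} and Lemma~\ref{l3}(i), the operator $(J\G_\tau-\zeta)\Theta_\tau:\N\to L_+$ is analytic and uniformly bounded for $\tau$ in a disc of fixed radius. By Lemma~\ref{l3}(ii), $\G[\wt\rho\,]$ maps $L_\beta$ to $L_+$. Hence, in a smaller disc,
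\begin{equation}
\norm{(\cP_\tau-\cP)(\alpha,\phi)}_+\leq C\abs\tau(\norm\alpha+\norm\phi_\beta).
\label{c13}
\end{equation}
By \eqref{c8}, $\cP^{-1}$ is uniformly bounded on $L_+$. So there is $\tau_0>0$, independent of $w$, $\zeta$ and $\wt\rho$, such that
$$
(\alpha_\tau,\phi_\tau)=\bigl(I+\cP^{-1}(\cP_\tau-\cP)\bigr)^{-1}\cP^{-1}f
$$
is analytic for $\abs\tau<\tau_0$ and has norm at most $2m_\zeta(f)$. It solves $\cP_\tau(\alpha_\tau,\phi_\tau)=f$. Set
$$
\psi_\tau=\Theta_\tau\alpha_\tau+\phi_\tau,\qquad g(\tau)=(\G_\tau\psi_\tau,f).
$$
The function $g$ is analytic for $\abs\tau<\tau_0$, and $\norm{\psi_\tau}_-\leq Cm_\zeta(f)$.

For $\tau$ in some neighbourhood of $0$, which may depend on $\zeta$, the eigenvalues $s$ of $J(\sigma+\tau\wt\rho(\infty))$ inside $\gamma$ still satisfy $\Im\xi(s)>0$. Then $\Theta_\tau\alpha_\tau\in L^2$, and $\phi_\tau\in L^2$ by \eqref{c1}. Thus, near $\tau=0$,
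\begin{equation}
g(\tau)=(\G_\tau(J\G_\tau-\zeta)^{-1}f,f),
\label{c14}
\end{equation}
with the inverse taken in $L^2$.

2. Put $r_\tau=-(\cP_\tau-\cP)(\alpha_\tau,\phi_\tau)$. Then $\norm{r_\tau}_+\leq Cm_\zeta(f)$ by \eqref{c13}, and $\cP(\alpha_\tau-\alpha_0,\phi_\tau-\phi_0)=r_\tau$. By Lemma~\ref{l5},
$$
\G_\tau\psi_\tau-\G\psi=\tau\G[\wt\rho\,]\psi_\tau+\G(\Theta_\tau-\Theta)\alpha_\tau+\G(K-\zeta)^{-1}r_\tau .
$$
The first two terms on the right have norm at most $Cm_\zeta(f)$ in $L_{-\beta}$; for the first one we use Lemma~\ref{l3}(ii). Their inner products with $f$ are therefore bounded by $Cm_\zeta(f)\norm{f}_\beta$. For the third term, the identity $\G(K-\zeta)^{-1}=((K-\overline\zeta)^{-1})^*\G$ and \eqref{c8} give
$$
\abs{(\G(K-\zeta)^{-1}r_\tau,f)}=\abs{(\G r_\tau,\psi')}\leq C\norm{r_\tau}_+\norm{\psi'}_-\leq Cm_\zeta(f)\,m_{\overline\zeta}(f).
$$
By \eqref{c12}, we obtain $\abs{g(\tau)-g(0)}\leq C(Yf,f)$ for $\abs\tau<\tau_0$. Now apply Cauchy's estimate. By homogeneity, for any $\wt\rho$ with $[\wt\rho\,]_1<\infty$, the function \eqref{c14} satisfies
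\begin{equation}
\abs{g'(0)}\leq C[\wt\rho\,]_1\,(Yf,f),\qquad\abs{g''(0)}\leq C[\wt\rho\,]_1^2\,(Yf,f).
\label{c15}
\end{equation}

3. Undo the translation, so that $[\,\cdot\,]_1$ in \eqref{c15} becomes $[\,\cdot\,]_y$. Let $g_1$ and $g_2$ be the functions \eqref{c14} corresponding to $\wt\rho=\partial_x\rho_w$ and $\wt\rho=\partial_y\rho_w$. By \eqref{b6} and the chain rule,
\begin{gather*}
\partial_x(Yf,f)=\Im g_1'(0),\qquad\partial_y(Yf,f)=\Im g_2'(0),\\
\Delta_w(Yf,f)=\Im\bigl(g_1''(0)+g_2''(0)\bigr).
\end{gather*}
The last formula has no first order term because $\Delta_w\rho_w=0$. So \eqref{b7} follows from \eqref{c15} and the definition of $\kappa$. This completes the proof of Lemma~\ref{key}. \qed

\end{document}
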